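\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lgot}{\mathfrak{l}}
\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\Zr}{{\rm Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\di}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
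\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{On the range of the quantum argument shift method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikeda, Molev and Sharygin asked for operators on the enveloping algebra
$\U(\g)$ which lift the directional derivatives and whose iterates take the
center into the quantum Mishchenko--Fomenko subalgebra. We prove that, for a
simple Lie algebra $\g$, such operators depending linearly and
$\Aut\g$-equivariantly on the direction exist only in type $A$. We then show
that quasi-derivations produce generators of this subalgebra from suitable
generators of the center exactly when $\g$ is not of type $F_4$ or $E_8$.
This settles a conjecture of Molev and Yakimova on the symmetrization map and
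yields explicit Segal--Sugawara vectors in types $E_6$ and $E_7$.
\end{abstract}

\section{Introduction}
\label{sec:int}

Consider a complex simple Lie algebra $\g$ of rank $n$ with the adjoint group
$G$. We identify $\g^*$ with $\g$ by the Killing form $(\ ,\ )$, so that the
symmetric algebra $\Sr(\g)$ consists of the polynomial functions of $x\in\g$.
For $\mu\in\g$ let $\di_\mu$ be the derivative in the direction $\mu$.
Mishchenko and Fomenko~\cite{mf} showed that the elements $\di_\mu^pP$ with
$P\in\Sr(\g)^G$ and $p\geqslant0$ generate a Poisson commutative subalgebra
$\Ab_\mu$ of $\Sr(\g)$. Vinberg~\cite{v} asked for a commutative lift of
$\Ab_\mu$ to $\U(\g)$. A homomorphic image $\Ac_\mu$ of the Feigin--Frenkel
center provides such a lift for regular $\mu$, by the work of
Rybnikov~\cite{r06} and of Feigin, Frenkel and Toledano Laredo~\cite{fft}.
It is defined for all $\mu$ and is called the {\em quantum Mishchenko--Fomenko
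subalgebra}.

Ikeda, Molev and Sharygin~\cite{ims} posed the problem of lifting the operators
$\di_\mu$ as well. We will use the following form of it. Write $\U_k$ for the
terms of the canonical filtration of $\U(\g)$ and $\Zr(\g)$ for the center.

\begin{defin}\label{def:shift}
{\em Shift operators} are linear operators $D_\mu$ on $\U(\g)$ which depend
linearly on $\mu\in\g$, take $\U_k$ into $\U_{k-1}$, and induce $\di_\mu$ on
$\Sr(\g)$. They are {\em equivariant} for a subgroup of $\Aut\g$ if
$gD_\mu g^{-1}=D_{g\mu}$ for all its elements $g$. They {\em solve the
quantization problem} if $D_\mu^pz\in\Ac_\mu$ for all $z\in\Zr(\g)$,
$\mu\in\g$ and $p\geqslant0$.
\qed
\end{defin}

For $\mathfrak{gl}_N$ a solution was found by Ikeda and Sharygin~\cite{is}, who
used the quasi-derivations of Gurevich, Pyatov and Saponov~\cite{gps}. The
restrictions of these operators to the orthogonal and symplectic Lie algebras
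were studied in \cite{ims}. It was shown there that they take $\Zr(\g)$ into
$\Ac_\mu$, that their squares need not do so, and that their iterates applied to
certain generators of $\Zr(\g)$ generate $\Ac_\mu$. This left open the
exceptional types, as well as the possibility that other operators solve the
problem in types $B,C$ and $D$. Our first result is the following.

\begin{thm}\label{thm:A}
These conditions on a simple Lie algebra $\g$ are equivalent.
\begin{enumerate}
\item[\rm(i)] $\g$ is of type $A$.
\item[\rm(ii)] The quantization problem has an $\Aut\g$-equivariant solution.
\item[\rm(iii)] The quantization problem has a $G$-equivariant solution by
pairwise commuting operators.
\end{enumerate}
\end{thm}

No Leibniz rule or commutativity is assumed in (ii). We do not know whether the
equivariance can be dropped altogether; see Remark~\ref{rem:equiv}.

Outside type $A$ one is therefore led to ask for which central elements the
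method works. We will consider this question for a wide class of operators. Let
$\varpi:\Sr(\g)\to\U(\g)$ be the symmetrization map. A formal power series $f$
on $\g$ defines the operator $f(\di)$ on $\Sr(\g)$ with constant coefficients,
and we set $\wh f=\varpi f(\di)\varpi^{-1}$. In terms of the generating series
$\exp\xi=\sum\xi^k/k!$, whose coefficients span $\U(\g)$, this means that
$\wh f\,\exp\xi=f(\xi)\exp\xi$.

\begin{defin}\label{def:quasi}
Let $\psi(\xi)=\xi+{}${\em higher terms} be a $G$-equivariant formal power series
$\g\to\g$. The associated {\em quasi-derivations} are the shift operators defined
by
\[
D_\mu\exp\xi=\big(\mu,\psi(\xi)\big)\exp\xi.
\]
They are $G$-equivariant and commute pairwise.
\qed
\end{defin}

The choice $\psi(\xi)=\xi$ gives $D_\mu=\varpi\,\di_\mu\varpi^{-1}$. For another
choice, take a nontrivial finite-dimensional representation $\pi$ of $\g$ and
define a matrix of operators $D$ by $D(1)=0$, $D(y)=-\pi(y)$ for $y\in\g$, and
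the quantum Leibniz rule $D(uv)=(Du)v+u(Dv)-(Du)(Dv)$. Then $u\mapsto u-Du$ is
a homomorphism, and so $D\exp\xi=(1-\exp\pi(\xi))\exp\xi$. Hence
$\tr\pi(\mu)D$ is a quasi-derivation, up to a nonzero constant factor. The
operators of \cite{ims} arise from the dual of the vector representation.

\begin{thm}\label{thm:B}
Let $D_\mu$ be the quasi-derivations associated with any series $\psi$.
\begin{enumerate}
\item[\rm(i)] For all $z\in\Zr(\g)$ and all $\mu$ we have $D_\mu z\in\Ac_\mu$. If
$D_\mu^2z\in\Ac_\mu$ for all $\mu$, then $D_\mu^pz\in\Ac_\mu$ for all $\mu$ and $p$.
\item[\rm(ii)] If $\g$ is not of type $F_4$ or $E_8$, then $\Sr(\g)^G$ has free
homogeneous generators $P_1,\dots,P_n$, independent of $\psi$, such that the
elements
\[
D_\mu^p\,\varpi(P_i),\qquad i=1,\dots,n,\quad p=0,\dots,\deg P_i-1,
\]
generate $\Ac_\mu$ for every $\mu\in\g$. For regular $\mu$ they are algebraically
independent.
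\item[\rm(iii)] Suppose that $z\in\Zr(\g)$ and $D_\mu^2z\in\Ac_\mu$ for all $\mu$.
Then $z\in\U_8$ in type $F_4$, and $z\in\U_4$ in type $E_8$. In particular, such
elements do not generate $\Zr(\g)$ in these two types.
\end{enumerate}
\end{thm}

Molev and Yakimova~\cite[Sec.~3]{my} proved the statement of (ii) for
$\psi(\xi)=\xi$ in the classical types and conjectured it for all simple Lie
algebras. Yakimova~\cite{y} confirmed it in type $G_2$. She also made a related
conjecture on the invariants of the exceptional Lie algebras, which we recall in
Sec.~\ref{sec:FE}.

\begin{cor}\label{cor:conj}
Both conjectures hold in types $E_6$ and $E_7$ and fail in types $F_4$ and $E_8$.
\end{cor}

Except in type $G_2$, our invariants $P_i$ are moments of the orbits of minuscule
coweights. Combined with a theorem of \cite{y}, they give complete sets of
Segal--Sugawara vectors in types $E_6$ and $E_7$; see Corollary~\ref{cor:ss}.

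As in \cite{is} and \cite{ims}, we test membership in $\Ac_\mu$ by Rybnikov's
description of this algebra as a centralizer~\cite{r05}. The first obstruction
turns out to be the tensor $(\ad\xi)^3$, whose role for the symmetrization map
was discovered in \cite{y}. To prove Theorem~\ref{thm:A}, we show that no
correction of the operators can remove it. This is done with the help of
invariant distributions and a theorem of Levasseur and Stafford~\cite{ls}.

\section{Quasi-derivations in all types}
\label{sec:qd}

Fix a Cartan subalgebra $\h$ with the Weyl group $W$, and root vectors $e_\al$
with $(e_\al,e_{-\al})=1$. For regular $\mu\in\h$ and any $h\in\h$ set
\[
T_h=\sum_\al\frac{\al(h)}{\al(\mu)}\,e_\al e_{-\al}\in\U(\g),
\]
summed over all roots. The same letter will denote the corresponding element of
$\Sr(\g)$. Let $P_1,\dots,P_n$ be any free homogeneous generators of $\Sr(\g)^G$,
of degrees $d_1,\dots,d_n$. We rely on the following known facts.

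\begin{enumerate}
\item[(a)] There are $G$-equivariant polynomial maps $S_{ik}:\g\to\U_{d_i-k}$,
homogeneous of degree $k=0,\dots,d_i-1$, such that the image of $S_{ik}(\mu)$ in
$\Sr^{d_i-k}(\g)$ is $\di_\mu^kP_i$. For every $\mu$ the elements $S_{ik}(\mu)$
generate $\Ac_\mu$. Moreover, $g\Ac_\mu=\Ac_{g\mu}$ for $g\in\Aut\g$. These
properties come from the construction of $\Ac_\mu$; see \cite{r06}, \cite{fft}
and \cite[Ch.~9]{m}.
\item[(b)] For regular $\mu\in\g$ the elements $\di_\mu^kP_i$ with $k<d_i$ are
algebraically independent. For regular $\mu\in\h$ the algebra $\Ac_\mu$ contains
all $T_h$; see \cite{fft}.
\item[(c)] If $\mu\in\h$ is {\em generic}, that is, lies outside a certain
countable union of proper subvarieties, then $\Ab_\mu$ is the Poisson centralizer
of the elements $T_h$; see \cite[Theorem~1]{r05}.
\item[(d)] The equivariant polynomial maps $\g\to\g$ form a free
$\Sr(\g)^G$-module on the gradients of the $P_i$. The non-regular elements have
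codimension three in $\g$; see \cite{k63}.
\end{enumerate}

Call a $G$-equivariant polynomial map $F:\g\to\U(\g)$ {\em admissible} if
$[T_h,F(\mu)]=0$ for all regular $\mu\in\h$ and all $h\in\h$.

\begin{lem}\label{lem:adm}
An equivariant polynomial map $F$ is admissible if and only if $F(\mu)\in\Ac_\mu$
for all $\mu\in\g$. If admissible maps $F_{ik}:\g\to\U_{d_i-k}$, $k<d_i$, have
the images $\di_\mu^kP_i$ in $\Sr^{d_i-k}(\g)$, then the elements $F_{ik}(\mu)$
generate $\Ac_\mu$ for all $\mu$.
\end{lem}

\begin{proof}
By (b), the condition $F(\mu)\in\Ac_\mu$ implies admissibility. In particular,
the $S_{ik}$ are admissible.

Let $F_{ik}$ be as in the statement and let $F$ be admissible with values in
$\U_m$. Give $F_{ik}$ the weight $d_i-k$ and let $M_1,M_2,\dots$ be the finitely
many ordered monomials in the $F_{ik}$ of weight at most $m$. By (c) and
induction on the filtration degree, $F(\mu)$ is a linear combination of the
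$M_j(\mu)$ for generic $\mu\in\h$. The conjugates of such $\mu$ are Zariski dense
in $\g$, and by (b) the $M_j(\mu)$ are linearly independent for all regular
$\mu\in\g$. Hence $F=\sum c_jM_j$, where the $c_j$ are regular functions on the
set of regular elements. They are polynomials by (d), and they are $G$-invariant
by uniqueness. Thus $F(\mu)$ is a polynomial in the $F_{ik}(\mu)$ for every $\mu$.

Taking $F_{ik}=S_{ik}$ gives the first claim. Taking the $S_{ik}$ for $F$ then
gives the second.
\end{proof}

For a linear equivariant map $F:\g\to\U(\g)$ the top degree component of $F(\mu)$
equals $\sum Q_i\,\di_\mu P_i$ with $Q_i\in\Sr(\g)^G$, by (d). Subtract
$\sum\varpi(Q_i)S_{i1}(\mu)$ and recall that $\Zr(\g)\subset\Ac_\mu$. By induction
on the degree, $F(\mu)\in\Ac_\mu$. For quasi-derivations we get
\begin{equation}\label{first}
D_\mu z\in\Ac_\mu\qquad\text{for all}\quad z\in\Zr(\g),\quad\mu\in\g.
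\end{equation}

To deal with the higher powers, put $\kappa(s)=s\coth(s/2)=2+s^2/6+\cdots$ and
introduce the formal series
\[
B(\xi)=d_\xi\psi\circ\kappa(\ad\xi)\circ\ad\psi(\xi)\in\End\g,\qquad
\Theta_{\mu,h}(\xi)=\big(\mu,B(\xi)h\big).
\]

\begin{prop}\label{prop:comm}
For $z\in\Zr(\g)$, regular $\mu\in\h$, $h\in\h$ and $p\geqslant2$ we have
\begin{equation}\label{comm}
[T_h,D_\mu^pz]=p(p-1)\,D_\mu^{p-2}\,\wh\Theta_{\mu,h}\,z.
\end{equation}
\end{prop}

\begin{proof}
For $y\in\g$ let $\sigma_y$ be the operator $u\mapsto yu+uy$ on $\U(\g)$. The
ratio $\al(h)/\al(\mu)$ is even in $\al$, so that
\begin{equation}\label{adT}
[T_h,u]=\sum_\al\frac{\al(h)}{\al(\mu)}\,\sigma_{e_{-\al}}[e_\al,u].
\end{equation}
The quasi-derivations are equivariant and commute, which gives
$[e_\al,D_\mu^pz]=pD_{[e_\al,\mu]}D_\mu^{p-1}z$. Therefore
\[
[T_h,D_\mu^pz]=p\,R\,D_\mu^{p-1}z,\qquad
R=\sum_\al\sigma_{e_{-\al}}D_{[e_\al,h]}.
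\]
The case $p=1$ together with \eqref{first} shows that $Rz=0$.

By the formula for the differential of the exponential map,
\begin{equation}\label{sigma}
\sigma_y\exp\xi=\frac{d}{dt}\Big|_{t=0}\exp\big(\xi+t\,\kappa(\ad\xi)y\big).
\end{equation}
Hence $[D_\mu,\sigma_y]$ multiplies $\exp\xi$ by
$\big(\mu,d_\xi\psi(\kappa(\ad\xi)y)\big)$. Since
$\sum_\al([e_\al,h],\psi)\,e_{-\al}=[h,\psi]$, we obtain
$[R,D_\mu]=\wh\Theta_{\mu,h}$. This operator commutes with $D_\mu$, and
\eqref{comm} follows.
\end{proof}

By Lemma~\ref{lem:adm} and Proposition~\ref{prop:comm}, the condition
\begin{equation}\label{crit}
\wh\Theta_{\mu,h}\,z=0\qquad\text{for all}\quad\mu,h\in\h
\end{equation}
is equivalent to having $D_\mu^2z\in\Ac_\mu$ for all $\mu\in\g$, and it implies
$D_\mu^pz\in\Ac_\mu$ for all $p$. This proves Theorem~\ref{thm:B}(i).

The series $B$ is equivariant, so it is determined by its restriction to $\h$.
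Equivariance of $\psi$ gives $\psi(\h)\subset\h$ and
$d_\xi\psi\circ\ad\xi=\ad\psi(\xi)$. Thus, for $\xi\in\h$,
\begin{equation}\label{Broot}
B(\xi)\,\h=0,\qquad
B(\xi)\,e_\al=\al\big(\psi(\xi)\big)^2\coth\frac{\al(\xi)}2\;e_\al.
\end{equation}
In particular, $B$ takes values in skew-symmetric operators. Note also that
$(\mu,[y,h])=0$ for $\mu,h\in\h$ and $y\in\g$, so that the elements of $\ad\g$
make no contribution to $\Theta_{\mu,h}$.

\begin{example}\label{ex:A}
Let $\g=\sll_N$ and let $\psi(\xi)$ be the traceless part of the matrix $\exp\xi$.
If $\exp\xi$ is diagonal with the entries $t_i$, then the eigenvalues in
\eqref{Broot} equal $t_i^2-t_j^2$. Hence $B(\xi)\in\ad\g$ and $\Theta_{\mu,h}=0$,
so these operators solve the quantization problem. This recovers the
$\sll_N$ version of the theorem of \cite{is}.
\qed
\end{example}

Now suppose that $\g$ is not of type $A$. It is well known that the module of
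skew-symmetric operators decomposes as $\Lambda^2\g=\ad\g\oplus X$, where $X$ is
irreducible and not isomorphic to $\g$. Denote by $M(\xi)$ the component of
$(\ad\xi)^3$ in $X$. There are no cubic invariants, so by (d) we have
$\psi(\xi)=\xi+\psi_3(\xi)+\cdots$ with $\psi_3$ cubic. By \eqref{Broot}, the terms
of $B$ of degree at most three are
$2\ad\xi+4\ad\psi_3(\xi)+\frac16(\ad\xi)^3$. Therefore the component of $B$ in $X$ is
\begin{equation}\label{BX}
B^X(\xi)=\tfrac16\,M(\xi)+\text{higher terms},\qquad\text{and}\quad
\Theta_{\mu,h}=(\mu,B^Xh).
\end{equation}
The functionals $A\mapsto(g\mu,A\,gh)$ with $g\in G$ and $\mu,h\in\h$ span a nonzero
submodule of $X^*$, and so they span $X^*$. It follows that
\begin{equation}\label{span}
\begin{gathered}
\text{every matrix entry of $M(\xi)$ is a linear combination}\\
\text{of the polynomials }\big(g\mu,(\ad\xi)^3gh\big).
\end{gathered}
\end{equation}

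\section{Generators in the classical types and in types $E_6$, $E_7$ and $G_2$}
\label{sec:gen}

By Lemma~\ref{lem:adm} and (b), Theorem~\ref{thm:B}(ii) will follow once we find
free homogeneous generators $P_i$ such that all $\varpi(P_i)$ satisfy
\eqref{crit} for every $\psi$.

Let $\om\in\h$ be a {\em minuscule} fundamental coweight, so that
$\al(\om)\in\{0,\pm1\}$ for all roots $\al$. Such coweights exist in all types
except $G_2$, $F_4$ and $E_8$. Let $K$ be a maximal compact subgroup of $G$ whose
intersection with $\exp\h$ is a maximal torus of $K$. Define invariants by
\begin{equation}\label{moment}
P_{\om,d}(x)=\int_K(g\om,x)^d\,dg,\qquad d\geqslant0.
\end{equation}

\begin{prop}\label{prop:min}
The elements $\varpi(P_{\om,d})$ satisfy \eqref{crit} for every $\psi$.
\end{prop}

\begin{proof}
The series $\psi(s\om)$ is fixed by the stabilizer of $\om$ in $W$. Hence it equals
$\varphi(s)\,\om$ for a scalar series $\varphi(s)$, and \eqref{Broot} gives
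\[
B(s\om)=\varphi(s)^2\coth(s/2)\,\ad\om.
\]
So $\Theta_{\mu,h}(s\,g\om)=0$ for all $g\in G$, and $\wh\Theta_{\mu,h}$
annihilates $\exp(s\,g\om)$. Take the coefficient of $s^d$ and integrate over $K$.
\end{proof}

\begin{prop}\label{prop:gen}
Suppose that $\g$ is not of type $G_2$, $F_4$ or $E_8$. Then the invariants
$P_{\om,d}$, with $\om$ running over the minuscule coweights, generate
$\Sr(\g)^G$. In types other than $D$, the minuscule coweight of any one end node
of the Dynkin diagram suffices.
\end{prop}

\begin{proof}
We pass to the Langlands dual Lie algebra $\lgot$, whose Cartan subalgebra we
identify with $\h$ by means of the Killing form of $\g$. The invariants of both
$\g$ and $\lgot$ are identified with $\CC[\h]^W$. The roots of $\lgot$ are
proportional to those of $\g$, and $\om$ is the highest weight of a minuscule
$\lgot$-module $V$, whose weights form the orbit $W\om$.

Take a principal $\sll_2$-triple $e,h_0,f$ in $\lgot$, where $h_0$ is the sum of
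the positive coroots and $f$ is the sum of the negative Chevalley generators. Let
$\bgot$ be the Borel subalgebra containing $\h$ and $e$, and let $N_+$ be the
corresponding unipotent group. By Kostant's theorem~\cite[Sec.~1]{k78},
restriction gives isomorphisms
\begin{equation}\label{slice}
\CC[\lgot]^{\lgot}\cong\CC[f+\bgot]^{N_+}\cong\CC[f+\lgot^e].
\end{equation}
Let $\ell=\om(h_0)$; this is the number of roots $\al$ of $\g$ with $\al(\om)=1$.
Choose a highest vector $v\in V$. Let $v^*$ be the coordinate function on the
lowest weight space, normalized by $\langle v^*,f^\ell v\rangle=1$. Both $v$ and
$v^*$ are fixed by $N_+$. Hence the function
$y\mapsto\langle v^*,y^{\ell+d}v\rangle$ on $f+\bgot$ is the restriction of an
invariant $Q_{\om,d}$. For $x\in\h$ we have $Q_{\om,d}(x)=Q_{\om,d}(f+x)$, which
shows that $Q_{\om,d}$ is homogeneous of degree $d$.

The next lemma is in the spirit of Ginzburg's description of equivariant
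cohomology in terms of the dual group~\cite{g}. We give a direct proof.

\begin{lem}\label{lem:PQ}
On $\h$ we have $P_{\om,d}/d!=\ell!\,Q_{\om,d}/(\ell+d)!$.
\end{lem}

\begin{proof}
For $x\in\h$ in general position the operator $f+x$ on $V$ has the distinct
eigenvalues $\la(x)$, $\la\in W\om$. Therefore
\[
\sum_{d\geqslant0}\frac{Q_{\om,d}(x)}{(\ell+d)!}
=\big\langle v^*,\exp(f+x)\,v\big\rangle=\sum_{\la\in W\om}c_\la(x)\exp\la(x)
\]
with rational functions $c_\la$. The left-hand side is $W$-invariant, so the
$c_\la$ are the $W$-translates of $c_\om$.

The eigenvector for $\om(x)$ is
$v(x)=\sum_j\big((\om(x)-x)^{-1}f\big)^jv$, and $c_\om(x)=\langle v^*,v(x)\rangle$.
Thus $c_\om$ is homogeneous of degree $-\ell$, and it is a linear combination of
products of distinct factors $1/(\om-\la)(x)$. The weights lie on a sphere, so the
forms $\om-\la$ are pairwise non-proportional and the poles of $c_\om$ are simple.
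On the other hand, for regular $x$ the element $f+x$ is conjugate to $x$ by an
element of the opposite unipotent group which depends regularly on $x$. Hence
$v(x)$ has poles only on root hyperplanes. If $\om-\la$ is proportional to a
positive root $\al$ of $\g$, then $\la=s_\al\om$ and $\al(\om)=1$. Comparing the
degrees, we find that $c_\om$ is a constant multiple of
$\prod_{\al(\om)=1}\al^{-1}$.

By the Duistermaat--Heckman formula~\cite{dh} for the orbit $K\om$,
\[
\int_K\exp(g\om,x)\,dg=\text{const}\cdot
\sum_{\la\in W\om}\frac{\exp(\la,x)}{\prod_{\al(\la)=1}\al(x)}.
\]
The two generating series are therefore proportional, and the factor is found by
setting $x=0$.
\end{proof}

We return to the proposition. Under \eqref{slice}, a linear coordinate on the
eigenspace of $\ad h_0$ in $\lgot^e$ with the eigenvalue $2m$ has degree $m+1$.
A family of homogeneous invariants generates if its linear parts at $f$ span
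$(\lgot^e)^*$. So assume, for a contradiction, that a nonzero $u\in\lgot^e$ with
$[h_0,u]=2mu$ satisfies
\begin{equation}\label{linpart}
\frac{d}{dt}\Big|_{t=0}Q_{\om,m+1}(f+tu)
=\sum_j\big\langle v^*,f^{\ell+m-j}\,u\,f^jv\big\rangle=0
\end{equation}
for all the coweights $\om$ under consideration.

Let $V_0$ be the $\sll_2$-submodule of $V$ generated by $v$. The equivariant
projection $V\to V_0$ defines an $\sll_2$-equivariant map
$\gamma:\lgot\to\End V_0$, and $v^*$ vanishes on the kernel of the projection.
The functionals $\langle v^*,f^{\ell-j}\,\cdot\,\rangle$ are dual to the basis
$f^jv$ of $V_0$. Hence the sum in \eqref{linpart} equals
$\tr_{V_0}f^m\gamma(u)$. Being a highest vector of weight $2m$, the operator
$\gamma(u)$ is a multiple of $e^m$. Since $\tr_{V_0}f^me^m\ne0$ unless $e^m$
vanishes on $V_0$, we conclude that $\gamma(u)=0$. Then $\gamma$ also annihilates
the nonzero element $u'=(\ad f)^mu\in\h$, and so $\om(u')=0$.

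Let $\al_i$ now denote the simple roots of $\lgot$, and write
$h_0=\sum b_i\al_i^\vee$ and $u'=\sum t_i\al_i^\vee$. The relation
$[e,[f,u']]=m(m+1)u'$ reads
\begin{equation}\label{dynkin}
b_i\sum_j\al_i(\al_j^\vee)\,t_j=m(m+1)\,t_i,\qquad i=1,\dots,n,
\end{equation}
while $t_i=0$ at the node of $\om$. By \eqref{dynkin}, if $t$ vanishes at a node
and at all but one of its neighbors, then it vanishes at the remaining neighbor.
In types $A$, $B$ and $C$ we start at an end node and get $u'=0$. In type $D$ we
start at the three end nodes, which are all minuscule, with the same result.

In types $E_6$ and $E_7$ we find that $t$ vanishes on the leg containing $\om$ and
at the branch node. At the single node $i$ of the short leg, \eqref{dynkin} becomes
$2b_it_i=m(m+1)t_i$. Here $2b_i=44$ for $E_6$ and $2b_i=98$ for $E_7$. Neither
number is of the form $m(m+1)$, so $t_i=0$. Then $t$ vanishes on the third leg as
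well. In all cases $u'=0$, which is the desired contradiction.
\end{proof}

A minimal generating subset of the family \eqref{moment} now provides the required
invariants $P_i$.

It remains to consider type $G_2$, where the argument is a variant of the one in
\cite{y}. The quadratic Casimir element satisfies \eqref{crit}, because $B^X$
starts in degree three. We have $X=V(3\pi_1)$, where $V(\pi_1)$ is the
$7$-dimensional module and $\g=V(\pi_2)$, and
\begin{align*}
\Sr^2(\g)&=\CC\oplus V(2\pi_1)\oplus V(2\pi_2),\\
\Sr^3(\g)&=V(\pi_1)\oplus\g\oplus X\oplus V(2\pi_1+\pi_2)\oplus V(3\pi_2).
\end{align*}
The invariants of degree six form a two-dimensional space, which $M(\di)$ maps to
the one-dimensional space $(X\otimes\Sr^3(\g))^G$. Take a nonzero $P$ in the
kernel. By \eqref{BX}, the element $\wh{B^X}\varpi(P)$ lies in
$(X\otimes\U_2)^G=0$, so $\varpi(P)$ satisfies \eqref{crit}.

We must check that $P$ is not a multiple of $(x,x)^3$. The Laplacian of $M$ is an
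equivariant linear map $\g\to X$, hence zero. Therefore
$M(\di)(x,x)^3=48\,M(x)$. By (d), $M(\xi)-(\ad\xi)^3$ is a multiple of
$(\xi,\xi)\ad\xi$. So $M(\xi)=(\ad\xi)^3\ne0$ for a short root vector $\xi$. The
proof of Theorem~\ref{thm:B}(ii) is complete.

\section{Quasi-derivations in types $F_4$ and $E_8$}
\label{sec:FE}

Suppose that $z\in\Zr(\g)$ and $D_\mu^2z\in\Ac_\mu$ for all $\mu$. Then
\eqref{crit} holds for every Cartan subalgebra. By \eqref{BX} and \eqref{span}, the
symbol $P$ of $z$ satisfies $M(\di)P=0$. So Theorem~\ref{thm:B}(iii) is a
consequence of the following proposition.

\begin{prop}\label{prop:FE}
If a nonzero homogeneous invariant $P$ satisfies $M(\di)P=0$, then
$\deg P\leqslant8$ in type $F_4$ and $\deg P\leqslant4$ in type $E_8$.
\end{prop}

\begin{proof}
For even $k$ set $p_k(\xi)=\frac12\tr(\ad\xi)^k$. On $\h$ this is the $k$-th power
sum of the positive roots. There are no basic invariants of degree four, so (d)
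gives
\[
M(\xi)=(\ad\xi)^3-a(\xi)\ad\xi
\]
for a quadratic invariant $a$. Since $X$ is orthogonal to $\ad\g$, we have
$a=p_4/p_2$. Let $I$ be the ideal of $\Sr(\g)^G$ generated by the elements
\[
r_k=\tfrac12\tr M(\xi)(\ad\xi)^{k-3}=p_k-a\,p_{k-2},\qquad k=6,8,10,\dots.
\]
Then $r(\di)P=0$ for all $r\in I$. The pairing $r(\di)P$ between invariants of the
same degree is nondegenerate. Hence it is enough to show that $I$ contains all
homogeneous invariants of degree at least $10$ in type $F_4$, and of degree at
least $6$ in type $E_8$.

The $p_k$ generate $\Sr(\g)^G$. Indeed, by \cite{me} the power sums of the long
roots, taken in the degrees $d_i$, are basic invariants in both types. In type
$F_4$ the symmetry of the Coxeter diagram is an orthogonal involution of $\h$ which
normalizes $W$ and takes the short roots to the long roots divided by $\sqrt2$. It
acts by a sign on the one-dimensional space of degree $d_i$ invariants modulo the
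decomposable ones. In this space $p_{d_i}$ is therefore $1\pm2^{-d_i/2}$ times the
power sum of the positive long roots, and so it is nonzero.

It follows that the algebra $\Sr(\g)^G/I$ is generated by $p_2$. We only need to
verify that $p_2^3\in I$ for $E_8$ and $p_2^5\in I$ for $F_4$.

In type $E_8$ every invariant of degree six is a multiple of $p_2^3$. At the highest
coroot, $56$ positive roots take the value $1$, one takes the value $2$, and the rest
vanish. Thus $p_2=60$, $p_4=72$, $p_6=120$ and $r_6=120-\frac65\cdot72\ne0$. Hence
$p_2^3\in I$.

In type $F_4$ the invariants of degree ten form a three-dimensional space. Use the
roots $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$ and
$\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$. Let $n_j$
be the number of roots taking the value $j$ at $\xi$, and set $s=p_2/18$. We find
\[
\begin{array}{c|c|c|c|c|c|c}
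\xi&(n_1,n_2,n_3)&s&a&r_6&r_8&r_{10}\\ \hline
(1,1,0,0)&(14,1,0)&1&5/3&28&140&588\\
(2,0,0,0)&(8,7,0)&2&10/3&56&280&1176\\
(2,1,1,0)&(12,6,2)&3&5&504&5400&50904
\end{array}
\]
The values of $(s^2r_6,\,s\,r_8,\,r_{10})$ at these points are $28\,(1,5,21)$,
$56\,(4,10,21)$ and $72\,(63,225,707)$. The determinant of the three bracketed
vectors equals $490$. So $I$ contains all invariants of degree ten.
\end{proof}

Yakimova~\cite{y} introduced the linear map
${\sf m}:\Sr^d(\g)\to\Lambda^2\g\otimes\Sr^{d-3}(\g)$ with
${\sf m}(\xi^d)=(\ad\xi)^3\otimes\xi^{d-3}$. Regard $\Sr^{d-2}(\g)$ as a subspace of
$\ad\g\otimes\Sr^{d-3}(\g)$. Her conjecture states that every exceptional Lie algebra
has a set of basic invariants $H$ such that
\begin{equation}\label{yak}
{\sf m}^r(H)\in\Sr(\g)\qquad\text{for}\quad1\leqslant r<\tfrac12\deg H.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The conjecture of \cite{my} is decided by Theorem~\ref{thm:B} with $\psi(\xi)=\xi$.
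For a minuscule coweight we have $(\ad\om)^3=\ad\om$, and so
${\sf m}(P_{\om,d})=P_{\om,d-2}$ for $d\geqslant3$. Hence \eqref{yak} holds for the
generators of Proposition~\ref{prop:gen}. On the other hand, \eqref{yak} implies
$M(\di)H=0$. By Proposition~\ref{prop:FE} this is impossible for the basic invariant
of the highest degree in types $F_4$ and $E_8$.
\end{proof}

Write $y[-1]=y\,t^{-1}\in t^{-1}\g[t^{-1}]$ and $\tau=-d/dt$, with the convention
$\tau\,1=0$. It is proved in \cite[Sec.~3]{y} that if an invariant $H$ of degree $d$
satisfies \eqref{yak}, then
\[
\sum_{0\leqslant r<(d-1)/2}\binom{d}{2r}\,
\varpi\big(\tau^{2r}\,{\sf m}^r(H)[-1]\big)\,1
\]
is a Segal--Sugawara vector, where $\varpi$ symmetrizes all $d$ factors. Substituting
$H=P_{\om,d}$ and using Proposition~\ref{prop:gen}, we obtain the following.

\begin{cor}\label{cor:ss}
Let $\om$ be a minuscule coweight. The elements
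\[
\int_K\Big(\big((g\om)[-1]+\tau\big)^d+\big((g\om)[-1]-\tau\big)^d\Big)\,1\;dg
\]
with $d=2,5,6,8,9,12$ in type $E_6$, and with $d=2,6,8,10,12,14,18$ in type $E_7$,
form a complete set of Segal--Sugawara vectors.
\qed
\end{cor}

\section{Shift operators outside type $A$}
\label{sec:nogo}

We will now prove Theorem~\ref{thm:A}. Example~\ref{ex:A} shows that (i) implies (iii).

Assume (iii) and let $\varepsilon:\U(\g)\to\CC$ be the augmentation. Define
$\chi:\U(\g)\to\Sr(\g)$ by $\chi(u)(x)=\varepsilon\big(\exp(D_x)\,u\big)$. This map is
$G$-equivariant, preserves the filtrations and induces the identity on $\Sr(\g)$.
Since the $D_\mu$ commute, we have $\chi D_\mu=\di_\mu\chi$. So $q=\chi^{-1}$ satisfies
\begin{equation}\label{q}
q(\di_\mu^pP)\in\Ac_\mu\qquad\text{for all}\quad P\in\Sr(\g)^G,\quad\mu\in\g,\quad
p\geqslant0.
\end{equation}
This condition is linear in $q$, and by (a) it is preserved under conjugation by
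$\Aut\g$. It therefore holds for the average $\bar q$ of $q$ over the finite group
$\Aut\g/G$. The operators $\bar q\,\di_\mu\bar q^{\,-1}$ then form an
$\Aut\g$-equivariant solution, which proves (ii).

The remaining implication rests on two propositions. Let $y_a$ be an orthonormal basis
of $\g$. For regular $\mu\in\h$ and $h\in\h$ introduce the differential operators
\[
t_0=\{T_h,\ \cdot\ \},\qquad\Omega=\big(\mu,(\ad\di)^3h\big)
\]
on $\Sr(\g)$. Here $\Omega$ is the operator with constant coefficients whose symbol is
$(\mu,(\ad\xi)^3h)$.

\begin{prop}\label{prop:oper}
Suppose that the quantization problem has an $\Aut\g$-equivariant solution. Then there
is a $G$-equivariant polynomial map $\beta$ from $\g$ to the trilinear forms on $\g$,
homogeneous of degree five, such that all the differential operators
\begin{equation}\label{L}
L=t_0\circ\sum_ay_a\,\beta(\di)(y_a,\mu,\mu)+\tfrac13\,\Omega
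\end{equation}
annihilate $\Sr(\g)^G$.
\end{prop}

\begin{proof}
Let $\Ab$ be the algebra of polynomials in $(x,\mu)\in\g\times\g$ generated by all
$Q(ax+b\mu)$ with $Q\in\Sr(\g)^G$ and $a,b\in\CC$. It is stable under the action of
$GL_2$ on the pair $(x,\mu)$, and in particular it is bigraded. The proof of
Lemma~\ref{lem:adm} applies verbatim to Poisson brackets. It shows that a $G$-invariant
polynomial $F(x,\mu)$ lies in $\Ab$ if and only if $t_0F=0$ for all regular $\mu\in\h$
and all $h\in\h$. By (d), the algebra $\Ab$ contains every invariant of degree at most
one in $\mu$. We will write $\equiv$ for congruence modulo the subspace $\Ab$.

Expand
\[
\varpi^{-1}D_\mu\varpi=\di_\mu+D'_\mu+D''_\mu+\cdots,
\]
where the terms lower the degree by $1,2,3,\dots$. For an invariant $P$ of degree $d$ put
\[
F(x,\mu)=\varpi^{-1}\exp(D_\mu)\,\varpi(P)=F_0+F_1+F_2+\cdots,
\]
where $F_j$ is homogeneous of total degree $d-j$ in $(x,\mu)$. Each $F_j$ is
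$G$-invariant, and $F_0=P(x+\mu)$. By \eqref{adT} and \eqref{sigma}, since $\kappa$ is
even, we have
\[
\varpi^{-1}\circ\ad T_h\circ\varpi=t_0+t_2+t_4+\cdots,
\]
where $t_j$ changes the degree in $x$ by $1-j$ and has degree $-1$ in $\mu$. Applying
\eqref{comm} with $\psi(\xi)=\xi$, we find that $t_2F_0=\frac16\Omega F_0$. By assumption
$\varpi(F)$ commutes with $T_h$. Separating the total degrees gives
\begin{equation}\label{F12}
t_0F_1=0,\qquad t_0F_2=-\tfrac16\,\Omega F_0.
\end{equation}

We claim that $F_1=0$. Let $\theta$ be a Chevalley involution, acting by $-1$ on $\h$.
Every invariant $Q$ satisfies $Q(\theta x)=Q(-x)$. As $F_1\in\Ab$ by \eqref{F12}, this
gives $F_1(\theta x,\theta\mu)=(-1)^{d-1}F_1(x,\mu)$. However, the equivariance of $D_\mu$
gives $F(\theta x,\theta\mu)=(-1)^dF(x,\mu)$, and the claim follows.

Consider the derivation $\Ec=\sum_a(y_a,\mu)\big(\di/\di\mu_a-\di/\di x_a\big)$, where
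$\mu_a$ and $x_a$ are the coordinates in the basis $y_a$. It comes from the action of
$GL_2$, so it preserves $\Ab$. It annihilates $x+\mu$ and fixes $\mu$. The linearity of
$D_\mu$ in $\mu$ implies $\Ec F=(D'_\mu+D''_\mu+\cdots)F$. Since $F_1=0$, we obtain
\begin{equation}\label{EF}
\Ec F_2=D''_\mu F_0.
\end{equation}

Let $C(x,\mu)$ be the component of $F_2$ of degree two in $\mu$. By \eqref{F12},
\begin{equation}\label{C}
t_0C=-\tfrac16\,\Omega P.
\end{equation}
We have
\[
[\di_\mu,t_0]=2\sum_\al\al(h)\,e_{-\al}\,\di_{e_\al}=-2\,\{h,\ \cdot\ \},
\]
so $\di_\mu$ commutes with $t_0$ on $\h$-invariant polynomials. Apply $\exp\di_\mu$ to
\eqref{C} and compare with \eqref{F12}. This shows that $F_2\equiv C(x+\mu,\mu)$, and
\eqref{EF} yields
\[
D''_\mu F_0\equiv2\,C(x+\mu,\mu).
\]
The difference $C(x,x-\mu)-C(x,\mu)$ has degree at most one in $\mu$, so it lies in
$\Ab$. After the substitution $(x,\mu)\mapsto(x+\mu,x)$ this says that
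$C(x+\mu,\mu)\equiv C(x+\mu,x)$. Hence
\begin{equation}\label{main}
D''_\mu F_0\equiv2\,C(x+\mu,x).
\end{equation}

Now take the components of degree two in $x$ in \eqref{main}. On the right we get
$2\,C(\mu,x)$. On the left we get the result of applying $D''_\mu$ to the fifth Taylor
term of $P$ at $\mu$. Define $\beta$, symmetric in its last two arguments, by
\[
\tfrac1{5!}\,D''_\mu\,(\xi,x)^5=\beta(\xi)(\mu,x,x).
\]
It does not depend on $P$, and the component on the left equals
$\sum_a(y_a,\mu)\big(\beta(\di)(y_a,x,x)P\big)(\mu)$. Interchanging $x$ and $\mu$, we
arrive at
\[
\sum_ay_a\,\beta(\di)(y_a,\mu,\mu)\,P\equiv2\,C(x,\mu).
\]
It remains to apply $t_0$ and use \eqref{C}.
\end{proof}

\begin{prop}\label{prop:distr}
Suppose that $\g$ is not of type $A$. Then there is a distribution $\eta$ on an open
subset of the split real form $\g_\RR$ with the following properties.
\begin{enumerate}
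\item[\rm(1)] It is annihilated by the vector fields of the adjoint action.
\item[\rm(2)] For $j\leqslant3$ it is annihilated by the coordinates of every
$G$-equivariant polynomial map $\g\to\g^{\otimes j}$ which is homogeneous of degree $j+2$.
\item[\rm(3)] It is not annihilated by all matrix entries of $(\ad\xi)^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $\g$ is not of type $C_n$, $n\geqslant2$; this also excludes $B_2$. Then
there is an $\sll_2$-triple $e,h_0,f$ in $\g_\RR$ such that the largest eigenvalue of
$\ad h_0$ is $3$. In the orthogonal case take the partition $(3,2,2,1,\dots,1)$. In types
$G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ take the orbits $\widetilde A_1$,
$A_1+\widetilde A_1$, $3A_1$, $(3A_1)'$ and $3A_1$, respectively; see the weighted Dynkin
diagrams in \cite[Ch.~8]{cm}.

Let $\eta$ be the symplectic volume of the real orbit of $e$, regarded as a distribution on
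a small neighborhood of $e$. Property (1) is clear, and (3) holds because
$(\ad e)^3\ne0$. If $\beta$ is a map as in (2), then $\beta(e)$ has weight $2(j+2)$ with
respect to $h_0$. The weights of $\g^{\otimes j}$ are at most $3j<2j+4$. So $\beta$
vanishes on the orbit, which proves (2).

Now let $\g_\RR=\mathfrak{sp}(V)$, where $V$ is a real symplectic space of dimension
$2n\geqslant4$ with the form $\langle\ ,\ \rangle$. The elements
\[
\xi=\langle u,\cdot\,\rangle\,u+\langle v,\cdot\,\rangle\,v
\]
with linearly independent $u,v\in V$ form an invariant submanifold $Y$. It is the quotient
of the set of such pairs by the free action of $O(2)$, and the Lebesgue measure induces an
invariant smooth positive measure $\nu$ on $Y$. The function $w=\langle u,v\rangle$ is
defined on $Y$ up to sign, and its differential is nowhere zero. Choose a branch of $w$ near
a point where $w=0$. Near this point set
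\[
\eta=\delta'(w)\,\nu,
\]
where $\delta$ is the delta function. Then (1) holds, $w^2\eta=0$ and
$w\,\eta=-\delta(w)\,\nu$.

Let $\beta$ be as in (2) and pair $\beta(\xi)\in V_\CC^{\otimes2j}$ with $2j$ vectors. The
result is a symplectic invariant which is linear in each of these vectors and has degree
$2j+4$ in $(u,v)$. By the first fundamental theorem it is a polynomial in the pairings, and
each of its monomials contains at least two factors $\langle u,v\rangle$. So $\beta$ is
divisible by $w^2$ on $Y$, which proves (2).

Finally, we have $\xi^2=w\zeta$ and $\xi^3=-w^2\xi$, where
$\zeta=\langle v,\cdot\,\rangle\,u-\langle u,\cdot\,\rangle\,v$. Hence
\[
(\ad\xi)^3y=3w\,(\xi y\zeta-\zeta y\xi)-w^2[\xi,y].
\]
As $y$ runs over $\g_\RR$, the form $\langle\,\cdot\,,y\,\cdot\,\rangle$ runs over all
symmetric forms on $V$. At our point choose $y$ with $\langle u,yu\rangle=1$ and
$\langle u,yv\rangle=\langle v,yv\rangle=0$. Then
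\[
\xi y\zeta-\zeta y\xi=\langle v,\cdot\,\rangle\,u+\langle u,\cdot\,\rangle\,v\ne0,
\]
and (3) follows.
\end{proof}

To finish the proof of Theorem~\ref{thm:A}, suppose that (ii) holds and that $\g$ is not of
type $A$. By the theorem of Levasseur and Stafford~\cite{ls}, a differential operator on
$\g$ with polynomial coefficients which annihilates $\Sr(\g)^G$ lies in the left ideal
generated by the vector fields of the adjoint action. This applies to the operators $L$ in
\eqref{L}, and to their conjugates under $G$.

Let the algebra of these differential operators act on distributions in $\xi$ through the
formal Fourier transform. Namely, $\di_y$ acts as multiplication by $(y,\xi)$, and
multiplication by $y$ acts as minus the derivative in the direction $y$. This transform
preserves the vector fields of the adjoint action. So $L\eta=0$ by property (1).

The first summand in \eqref{L} annihilates $\eta$ by property (2) with $j=3$. Hence
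\[
\big(g\mu,(\ad\xi)^3gh\big)\,\eta=0
\]
for all $g\in G$, $h\in\h$ and regular $\mu\in\h$, and therefore for all $\mu\in\h$. By
\eqref{span} we get $M(\xi)\,\eta=0$. The difference $(\ad\xi)^3-M(\xi)$ is a cubic
equivariant map to $\ad\g$, so it annihilates $\eta$ by (2) with $j=1$. Thus
$(\ad\xi)^3\eta=0$, which contradicts (3). This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}\label{rem:equiv}
The proof of Proposition~\ref{prop:oper} uses only $G$ and the involution $\theta$. Outside
type $A$ this involution is inner, except in types $E_6$ and $D_n$ with odd $n$. In all other
types different from $A$ there is therefore no $G$-equivariant solution either.

The stronger requirement $D_\mu\Ac_\mu\subset\Ac_\mu$ for all $\mu$ is linear in the operators,
so it survives averaging over a maximal compact subgroup of $\Aut\g$. Hence outside type $A$ no
shift operators at all, equivariant or not, preserve the algebras $\Ac_\mu$.

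Our argument does not exclude solutions of the quantization problem itself which lack the
equivariance used above. For such operators $F_1$ need not vanish, and the additional term
$D'_\mu F_1$ appears in \eqref{EF}.
\qed
\end{remark}

\end{document}
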